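\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\En{\mathcal E}
\def\eps{\epsilon}

\begin{document}

\title{Pinned distances, rich tubes and Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recent solution of Falconer's conjecture implies that a product $E=A_1\times\dots\times A_d$ of compact subsets of the line, with Hausdorff dimensions $s_1\ge\dots\ge s_d$, has a distance set of positive Lebesgue measure if $s_1+s_2>1$. We go below this condition for every $d\ge3$ when $s_1>\frac34$. For $A\times B^{d-1}$ with $d\ge5$ and $\dH A>\frac34$ we obtain the sharp threshold $\dH A+2\dH B>1$. We also prove the pinned form of the conjecture for products: if $d\ge4$ and $\sum s_j>\frac d2$, then some pinned distance set of $E$ has positive measure, and for $d\ge8$ some pinned distance set contains an interval. The proofs use stationary phase and a Szemer\'edi--Trotter estimate for tubes.
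\end{abstract}

\maketitle

\section{Introduction}

For a compact set $E\subset\R^d$, $d\ge2$, and a point $y\in E$, write
$$\Delta(E)=\{|x-x'|:x,x'\in E\},\qquad \Delta_y(E)=\{|x-y|:x\in E\}.$$
Falconer (\cite{Fal}) asked whether $\dH E>\frac d2$ forces $\Delta(E)$ to have positive Lebesgue measure. The pinned problem asks for the same conclusion for $\Delta_y(E)$, with some $y\in E$.

Wolff (\cite{Wolff}) and Erdo\u gan (\cite{Erd}) reached the exponent $\frac d2+\frac13$, and Iosevich and Liu (\cite{IL}) did better for Cartesian products
\begin{equation}\label{product}
E=A_1\times\dots\times A_d,\qquad A_j\subset\R\ \text{nonempty and compact},\qquad s_j=\dH A_j,\qquad s_1\ge\dots\ge s_d.
\end{equation}
Their conditions are $2s_1+s_2>2$ in the plane and $\sum s_j>\frac{d^2}{2d-1}$ in general. In 2026 OpenAI (\cite{OAI}) proved Falconer's conjecture in all dimensions; see also \cite{BIY} and \cite{ILLLR}. One may apply this theorem to any subproduct of \eqref{product} with at least two factors. The best condition on the $s_j$ obtained in this way is
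\begin{equation}\label{known}
s_1+s_2>1.
\end{equation}

The pinned problem is, as far as we know, still open. The best exponents known to us are $\frac54$ in the plane, due to Guth, Iosevich, Ou and Wang (\cite{GIOW}), and $\frac d2+\frac14-\frac1{8d+4}$ for $d\ge3$, due to Du, Ou, Ren and Zhang (\cite{DORZ}). Nonempty interior is known above $\frac{d+1}2$ for $\Delta(E)$ (\cite{MS}), and above $\frac{d+2}2$ for $\Delta_y(E)$ when $d\ge4$ (\cite{PS}). Improvements for products were found by Koh, Pham and Shen (\cite{KPS}), by Li, Liang and Shen (\cite{LLS}) and by Pham (\cite{Pham}). To our knowledge none of them reaches $\frac d2$.

We prove three theorems. The first says that a factor of dimension greater than $\frac34$ contributes its whole dimension to the distance set.

\begin{theorem}\label{main1}
Let $A,C\subset\R$ be compact, with $\dH A>\frac34$ and $\dH A+\dH C>1$. Then
$$(A-A)^2+C=\{(a-a')^2+c:a,a'\in A,\ c\in C\}$$
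has positive Lebesgue measure. In particular, if $F\subset\R^{d-1}$ is compact, $\dH A>\frac34$ and $\dH A+\dH\Delta(F)>1$, then $\Delta(A\times F)$ has positive Lebesgue measure.
\end{theorem}

In the plane, take $C=(B-b)^2$ with $b\in B$. When $\dH A>\frac34$ and $\dH A+\dH B>1$, the distances from $A\times B$ to the single row $A\times\{b\}$ already have positive measure.

The second theorem settles the pinned problem for products with at least four factors.

\begin{theorem}\label{main2}
Let $E$ be as in \eqref{product}, with $d\ge4$.
\begin{itemize}
\item[(i)] If $s_1+\dots+s_4>2$, then $\Delta_y(E)$ has positive Lebesgue measure for some $y\in E$.
\item[(ii)] If $d\ge8$ and $s_1+\dots+s_8>4$, then $\Delta_y(E)$ has nonempty interior for some $y\in E$.
\item[(iii)] In all cases, $\sup_{y\in E}\dH\Delta_y(E)\ge\min\left\{1,\frac12(s_1+\dots+s_4)\right\}$.
\end{itemize}
In particular, $\sum_{j=1}^d s_j>\frac d2$ implies the conclusion of {\rm(i)} for $d\ge4$ and that of {\rm(ii)} for $d\ge8$.
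\end{theorem}

For $E=A^d$ with $d\ge4$ and $\dH A>\frac12$, nonempty interior of the unpinned set $\Delta(E)$ follows from \cite{OAI} and Steinhaus' theorem. What is new in (ii) is the pin, and that the dimensions may be unequal.

The third theorem goes below \eqref{known}.

\begin{theorem}\label{main3}
Let $E$ be as in \eqref{product}, with $d\ge3$ and $s_1>\frac34$. Then $\Delta(E)$ has positive Lebesgue measure if
\begin{equation}\label{condA}
s_1+s_2+\frac{s_3}2+\dots+\frac{s_d}{2^{d-2}}>1,
\end{equation}
or if $d\ge5$ and
\begin{equation}\label{condB}
s_1+\frac{s_2+s_3+s_4+s_5}2>1.
\end{equation}
Conversely, given $1\ge s_1\ge\dots\ge s_d\ge0$ with $s_1+2s_2<1$ or $s_1<\frac12$, there is a product with these dimensions whose distance set has measure zero.
\end{theorem}

For example, the dimensions $(\frac45,\frac17,\frac17)$ satisfy \eqref{condA} but not \eqref{known}. When $d\ge5$, $s_1>\frac34$ and $s_2=s_5$, the theorem identifies the exact threshold $s_1+2s_2=1$. The examples also show that Theorem \ref{main2} is sharp when the $s_j$ are equal. We do not settle the pinned problem for $d=2,3$, and we do not improve on \eqref{known} when $\frac12<s_1\le\frac34$.

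\subsection{Acknowledgements}
Two deep results are used as black boxes: an incidence theorem of Demeter and O'Regan (\cite{DO}), and the projection theorem of Ren and Wang (\cite{RW}). The latter is invoked only for \eqref{condA}. The result of \cite{OAI} is not used. Lemma \ref{solid} is the standard solid average estimate, as in \cite{IL}. At $|z|\sim1$, Lemma \ref{decay} is a Mattila--Sj\"olin type bound (\cite{MS}) for $A\times A$ and the form $x_1^2-x_2^2$. Proposition \ref{key} is a fractal analogue of the bound $O((\#A)^6\log\#A)$ of Roche-Newton and Rudnev (\cite{RR}) for the number of solutions of $(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8)$ in a finite set. Lifting a factor to a parabola, as we do in Section \ref{sec4}, is a familiar device; compare \cite{LLS}.

\subsection{Outline of the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}
The squared distance is a sum over coordinates, so the Fourier transform of its distribution is a product. We estimate one factor at a time.

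\begin{itemize}
\item For Theorem \ref{main1} we show that the autocorrelation of the natural measure on $(A-A)^2$, at frequency $T$, decays like $(1+T|z|)^{\frac12-s}$ away from the origin. Here $s$ is just below $\dH A$. The decay can be integrated against a measure of dimension just above $1-s$ when $s>\frac34$.

\item For Theorem \ref{main2} we use Cauchy--Schwarz to bound the mean square of a pinned factor by a multiplicative convolution of two difference measures. We then prove a sharp $L^2$ bound for this convolution by counting rich tubes in $A\times A$.

\item For Theorem \ref{main3} we apply Theorem \ref{main1} to the largest factor, after bounding from below the dimension of the distance set of the remaining ones.
\end{itemize}

\section{Proof of Theorem \ref{main1}}

We write $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(-x\xi)\,d\nu(x)$. A compactly supported probability measure $\nu$ on $\R$ is \emph{$s$-Frostman} if $\nu(I)\lesssim|I|^s$ for all intervals $I$. A compact set of dimension greater than $s$ carries such a measure (see \cite{Mat}). Implicit constants may depend on the Frostman measures, on their exponents and on an arbitrarily small $\eps>0$.

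Given an $s$-Frostman measure $\nu$, $0<s<1$, let $\eta$ be the image of $\nu\times\nu$ under $(x,x')\mapsto x-x'$, and put
$$f=|\widehat\nu|^2=\widehat\eta.$$
The measure $\eta$ is even and $s$-Frostman. Fix a real even Schwartz function $\psi$ with $\psi\ge1$ on $[-4,4]$ and $\widehat\psi$ supported in $[-\frac12,\frac12]$. Let $\varphi=\psi^2$, so that $\widehat\varphi$ is supported in $[-1,1]$.

\begin{lemma}\label{solid}
For every interval $I$ with $|I|\ge1$ we have $\int_If\lesssim|I|^{1-s}$.
\end{lemma}

\begin{proof}
If $I$ has centre $\xi_0$ and length $\ell$, then
\[\int_If\le\int f(\xi)\varphi\Big(\frac{\xi-\xi_0}\ell\Big)d\xi\le\ell\int|\widehat\varphi(\ell u)|\,d\eta(u)\lesssim\ell^{1-s}.\qedhere\]
\end{proof}

Let $m$ be the image of $e^{-\pi u^2}d\eta(u)$ under $u\mapsto u^2$. Fix a smooth $\chi\ge0$, supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$, and set
$$U_T(z)=\int|\widehat m(t)|^2\chi(t/T)\,e(tz)\,dt.$$

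\begin{lemma}\label{decay}
For all large $T$ and all $z\in\R$,
$$|U_T(z)|\lesssim T^{1-s}(1+T|z|)^{\frac12-s}\log T.$$
\end{lemma}

\begin{proof}
By the formula for the Fourier transform of a Gaussian,
$$\widehat m(t)=\int e^{-\pi(1+2it)u^2}d\eta(u)=(1+2it)^{-\frac12}\int f(\xi)\,e^{-\frac{\pi\xi^2}{1+4t^2}}\,e\Big(\frac{t\xi^2}{1+4t^2}\Big)d\xi.$$
Expanding $|\widehat m(t)|^2$ and substituting $t=T\tau$, we get
$$U_T(z)=\iint f(\xi)f(\zeta)K(\xi,\zeta)\,d\xi\,d\zeta,\qquad K(\xi,\zeta)=\int a(\tau)\,e\big(Tz\tau+\Lambda q(\tau)\big)\,d\tau,$$
where
$$\Lambda=\frac{\xi^2-\zeta^2}T,\qquad q(\tau)=\frac{\tau}{T^{-2}+4\tau^2},\qquad a(\tau)=\frac{\chi(\tau)}{(T^{-2}+4\tau^2)^{1/2}}\exp\Big(-\frac{\pi(\xi^2+\zeta^2)}{1+4T^2\tau^2}\Big).$$
Each derivative of $a$ is $O(e^{-c\xi^2/T^2})$ for an absolute $c>0$. As $T\to\infty$, $q$ converges to $\frac1{4\tau}$ in $C^\infty([\frac12,4])$, so $|q'|\sim|q''|\sim1$ on this interval for large $T$.

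Put $L=1+T|z|$. If $|\Lambda|$ is not comparable to $T|z|$, the derivative of the phase has size $\sim T|z|+|\Lambda|$, and two integrations by parts give $|K|\lesssim e^{-c\xi^2/T^2}(L+|\Lambda|)^{-2}$. If $|\Lambda|\sim T|z|$, van der Corput's lemma gives $|K|\lesssim e^{-c\xi^2/T^2}L^{-1/2}$. In both cases
\begin{equation}\label{kernel}
|K(\xi,\zeta)|\lesssim e^{-c\xi^2/T^2}L^{-\frac12}\Big(1+\frac{|\xi^2-\zeta^2|}{TL}\Big)^{-2}.
\end{equation}

We claim that for $Y\ge T$,
\begin{equation}\label{hyperbola}
\iint_{|\xi^2-\zeta^2|\le Y}f(\xi)f(\zeta)e^{-c\xi^2/T^2}d\xi\,d\zeta\lesssim Y^{1-s}\log T.
\end{equation}
If $|\xi|\le1$, then $|\zeta|\le1+\sqrt Y$, and by Lemma \ref{solid} this region contributes $O(Y^{1-s})$. If $X\le|\xi|\le2X$ with $X\ge1$ dyadic, then $\big||\zeta|-|\xi|\big|\le Y/X$. By Lemma \ref{solid}, first in $\zeta$ and then in $\xi$, this region contributes
$$\lesssim(1+Y/X)^{1-s}X^{1-s}e^{-cX^2/T^2}=(X+Y)^{1-s}e^{-cX^2/T^2}.$$
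Summing over $X$ proves \eqref{hyperbola}. Using it with $Y=2^kTL$, $k\ge0$, together with \eqref{kernel}, we find
\[|U_T(z)|\lesssim L^{-\frac12}\sum_{k\ge0}2^{-2k}(2^kTL)^{1-s}\log T\lesssim T^{1-s}L^{\frac12-s}\log T.\qedhere\]
\end{proof}

We can now prove the theorem. Choose $s$ with $\frac34<s<\dH A$ and $1-s<\dH C$. Since $1-s<s-\frac12$, there is a $\beta$ with
$$1-s<\beta<\min\left\{\dH C,\ s-\tfrac12\right\}.$$
Let $\nu$ be $s$-Frostman on $A$ and let $\lambda$ be $\beta$-Frostman on $C$. By Lemma \ref{decay},
\begin{align*}
\int_T^{2T}|\widehat m(t)|^2|\widehat\lambda(t)|^2dt&\le\iint U_T(z'-z)\,d\lambda(z)\,d\lambda(z')\\
&\lesssim T^{1-s}\log T\sum_{k\ge0}2^{-k(s-\frac12)}\Big(\frac{2^k}T\Big)^\beta\lesssim T^{1-s-\beta}\log T.
\end{align*}
This is summable over large dyadic $T$, and the integrand is even and bounded. Hence the nonzero measure $m*\lambda$ has an $L^2$ density. It is supported on $(A-A)^2+C$, which therefore has positive measure.

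For the second assertion take $C=\{r^2:r\in\Delta(F)\}$. Then $\dH C=\dH\Delta(F)$, and $(A-A)^2+C$ is the set of squares of the elements of $\Delta(A\times F)$. \qed

\section{Proof of Theorem \ref{main2}}

After a translation and a dilation we may assume that every $A_j$ lies in $[0,1]$. Let $\nu$ be an $s$-Frostman measure on $[0,1]$, $0<s<1$, with $\eta$ and $f$ as before. Define
$$\Phi(t)=\int\Big|\int e\big(-t(x-y)^2\big)\,d\nu(x)\Big|^2d\nu(y),\qquad\Psi(t)=\int f(tu)\,d\eta(u).$$
We have $(x-y)^2-(x'-y)^2=x^2-x'^2-2y(x-x')$. Expanding the square, integrating in $y$ first and applying Cauchy--Schwarz, we obtain
\begin{equation}\label{PhiPsi}
\Phi(t)\le\int|\widehat\nu(2tu)|\,d\eta(u)\le\Psi(2t)^{\frac12}.
\end{equation}
The theorem will follow from the next estimate.

\begin{proposition}\label{key}
For dyadic $T\ge1$,
$$\int_T^{2T}\Psi(t)^2dt\lesssim T^{1-2s+\eps},\qquad\text{and hence}\qquad\int_T^{2T}\Phi(t)^4dt\lesssim T^{1-2s+\eps}.$$
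\end{proposition}

Throughout its proof $\delta\le1$ is dyadic, $\pi_\theta(x_1,x_2)=x_1-\theta x_2$, and
$$\sigma=\min\{2s,2-2s\},\qquad\gamma=\min\{2s,1\},\qquad\text{so that}\quad2s+\sigma=2\gamma.$$

\subsection{Rich tubes}

\begin{definition}
A $\delta$-separated set $X\subset\R^n$ is a \emph{$(\delta,s)$-Katz--Tao set} if $\#(X\cap B(x,r))\le K(r/\delta)^s$ for all $x$ and all $r\ge\delta$. Below, $K$ is always an absolute constant. We apply the same term to families of $\delta$-squares and of parallel $\delta$-tubes, through their centres and their intercepts.
\end{definition}

The following is the case of two equal exponents in \cite[Theorem 1.3]{DO}. It builds on work of Wang and Wu (\cite{WW}), and for $s=\frac12$ it is due to Demeter and Wang (\cite{DW}).

\begin{theorem}[Demeter and O'Regan, \cite{DO}]\label{DOthm}
Let $\mathbb T$ be a family of $\delta$-tubes in the plane. Suppose that its directions form a $(\delta,s)$-Katz--Tao set, and that the tubes in each direction form a $(\delta,s)$-Katz--Tao set. For each $\mathbf T\in\mathbb T$, let $Y(\mathbf T)$ be a $(\delta,\sigma)$-Katz--Tao family of squares of the $\delta$-grid in $[0,1]^2$, all meeting $\mathbf T$. Then
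$$\sum_{\mathbf T\in\mathbb T}\#Y(\mathbf T)\lesssim\delta^{-\eps}\big(\delta^{-2s}\#\mathbb T\big)^{\frac13}\Big(\#\bigcup_{\mathbf T\in\mathbb T}Y(\mathbf T)\Big)^{\frac23}.$$
\end{theorem}

We need it in dual form. Put $S_{\theta,k}=\pi_\theta^{-1}\big([k\delta,(k+1)\delta)\big)$ for $k\in\Z$.

\begin{lemma}\label{cubes}
Let $X_1,X_2\subset\delta\Z\cap[0,1)$ be $(\delta,s)$-Katz--Tao sets, and let $\Theta\subset\delta\Z\cap[0,2)$ be a $(\delta,\sigma)$-Katz--Tao set. If $n(\theta,k)=\#\big((X_1\times X_2)\cap S_{\theta,k}\big)$, then
$$\sum_{\theta\in\Theta}\sum_kn(\theta,k)^3\lesssim\delta^{-2s-\eps}\,\#X_1\,\#X_2.$$
\end{lemma}

\begin{proof}
To $x\in X_1\times X_2$ attach the $\delta$-tube $\mathbf T_x$ around the graph of $\theta\mapsto x_1-\theta x_2$. The slopes form the set $-X_2$, and the intercepts for each slope form the set $X_1$.

Fix a dyadic $N\ge1$, and let $P$ be the number of pairs $(\theta,k)\in\Theta\times\Z$ with $N\le n(\theta,k)<2N$. Let $Y(\mathbf T_x)$ consist of the squares $[\theta,\theta+\delta]\times[k\delta,(k+1)\delta]$ for those of these pairs with $x\in S_{\theta,k}$. These squares meet $\mathbf T_x$. There is at most one for each $\theta\in\Theta$, so they form a $(\delta,\sigma)$-Katz--Tao family. A translation and a dilation by $\frac14$ put all the squares in $[0,1]^2$, and Theorem \ref{DOthm} gives
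$$NP\lesssim\delta^{-\eps}\big(\delta^{-2s}\#X_1\#X_2\big)^{\frac13}P^{\frac23}.$$
Thus $N^3P\lesssim\delta^{-2s-3\eps}\#X_1\#X_2$. Sum over the $O(\log(2/\delta))$ values of $N$.
\end{proof}

Next we pass from sets to measures. We write $\|\mu\|$ for total mass.

\begin{lemma}\label{unit}
Let $\nu_1,\nu_2$ be measures on $[0,1)$ with $\nu_i(I)\le|I|^s$ for all intervals $I$, and let $\mu=\nu_1\times\nu_2$. Let $\omega$ be a measure on $[0,2)$ with $\omega(I)\le|I|^\sigma$ whenever $|I|\ge\delta$. Then
$$\int\Big[(\mu\times\mu)\{(p,q):|\pi_\theta(p-q)|\le\delta\}\Big]^2d\omega(\theta)\lesssim\delta^{2\gamma-\eps}\|\mu\|^2.$$
\end{lemma}

\begin{proof}
For each of $\nu_1,\nu_2,\omega$, move the mass of $[i\delta,(i+1)\delta)$ to the point $i\delta$, and keep the same names for the new measures. This changes $\pi_\theta(p-q)$ by $O(\delta)$. The integrand is therefore at most a constant times
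$$\Big(\sum_k\mu(S_{\theta,k})^2\Big)^2\le\|\mu\|\sum_k\mu(S_{\theta,k})^3.$$

The numbers $w_i=\delta^{-s}\nu_1(\{i\delta\})$ lie in $[0,1]$. Lay half-open intervals of lengths $w_0,w_1,\dots$ end to end. For $t\in[0,1)$, let $X_{1,t}$ be the set of points $i\delta$ whose interval meets $t+\Z$. Then $w_i=\int_0^11_{X_{1,t}}(i\delta)\,dt$, and for $|I|\ge\delta$,
$$\#(X_{1,t}\cap I)\le1+\sum_{i\delta\in I}w_i\le3(|I|/\delta)^s.$$
So $\delta^{-s}\nu_1$ is an average of counting measures of $(\delta,s)$-Katz--Tao sets. The same holds for $\delta^{-s}\nu_2$, with sets $X_{2,t'}$. Likewise $\delta^{-\sigma}\omega$ is an average of counting measures of $(\delta,\sigma)$-Katz--Tao sets. By Jensen's inequality and Lemma \ref{cubes},
$$\int\sum_k\mu(S_{\theta,k})^3d\omega(\theta)\lesssim\delta^{6s+\sigma}\,\delta^{-2s-\eps}\int_0^1\!\!\int_0^1\#X_{1,t}\,\#X_{2,t'}\,dt\,dt'=\delta^{2s+\sigma-\eps}\|\mu\|.$$
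Since $2s+\sigma=2\gamma$, the lemma follows.
\end{proof}

For dyadic $0<a\le b$ define the local energy of the projection $\pi_\theta$, and its normalization, by
$$\En_{a,b}(\theta)=(\eta\times\eta)\{(u,v):|u-\theta v|\le a,\ |v|\le b\},\qquad M_{a,b}(\theta)=b^{-2s}(a/b)^{-\gamma}\,\En_{a,b}(\theta).$$

\begin{lemma}\label{local}
Let $\omega$ be a measure on $[0,2)$ with $\omega(I)\lesssim|I|^\sigma$ whenever $|I|\ge a/b$. Then $\|M_{a,b}\|_{L^2(\omega)}\lesssim(b/a)^\eps$.
\end{lemma}

\begin{proof}
Let $\mu=\nu\times\nu$. Then $\En_{a,b}(\theta)$ is the $\mu\times\mu$ measure of the pairs $(p,q)$ with $|\pi_\theta(p-q)|\le a$ and $|p_2-q_2|\le b$. Such a pair has $|p_1-q_1|\le3b$. Hence both points lie in one of the boundedly overlapping squares $Q=4b(i,j)+[0,8b)^2$, $i,j\in\Z$.

Rescale $Q$ to the unit square, and multiply each of the two factors of $\mu|_Q$ by $cb^{-s}$, where $c>0$ is a small constant. The resulting product measure satisfies the hypothesis of Lemma \ref{unit} and has mass $c^2b^{-2s}\mu(Q)$. By that lemma with $\delta=a/b$, the contribution of the pairs in $Q\times Q$ has $L^2(\omega)$ norm
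$$\lesssim b^{4s}(a/b)^{\gamma-\eps}\,b^{-2s}\mu(Q).$$
Now sum over $Q$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
The part of $\Psi$ coming from $|u|\le1/T$ is $O(T^{-s})$, and it contributes $O(T^{1-2s})$ to the integral. Since $f$ and $\eta$ are even, it remains to consider the $O(\log2T)$ functions
$$\Psi_r(t)=\int_{[r,2r)}f(tu)\,d\eta(u),\qquad r\in[1/T,1]\ \text{dyadic}.$$
Put $R=rT$ and $\delta=1/R$. Expanding the square and substituting $\tau=tv$ gives
$$\int_T^{2T}\Psi_r(t)^2dt\le\frac1r\iint_{[r,2r)^2}G(u/v)\,d\eta(u)\,d\eta(v),\qquad G(\theta)=\int_R^{4R}f(\theta\tau)f(\tau)\,d\tau.$$
Partition $[0,2)$ into dyadic intervals $J$ of length $\delta$, and set
$$G_J=\sup_JG,\qquad D_J=(\eta\times\eta)\{(u,v)\in[r,2r)^2:u/v\in J\}.$$
Since $r^{2s-1}R^{1-2s}=T^{1-2s}$, it is enough to prove that
\begin{equation}\label{goal}
\sum_JG_JD_J\lesssim r^{2s}R^{1-2s+\eps}.
\end{equation}

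Let $I\subset[0,2)$ be a dyadic interval of length $h\in[\delta,1]$, and let $\theta$ be any point of $I$. We claim that
\begin{align}
\sum_{J\subset I}D_J&\lesssim r^{2s}h^\gamma\,M_{2rh,2r}(\theta),\label{Dsum}\\
\sum_{J\subset I}G_J&\lesssim R^{2-2s}h^{1+\gamma-2s}\,M_{\delta,\delta/h}(\theta).\label{Gsum}
\end{align}
The first bound holds because its left side is at most $\En_{2rh,2r}(\theta)$.

For the second, choose $\theta_J\in\overline J$ with $G(\theta_J)=G_J$. Fix $\tau\in[R,4R]$ and let
$$H(\zeta)=\widehat\nu(\zeta)\,\psi\Big(\frac{\zeta-\theta\tau}{hR}\Big).$$
For $J\subset I$ the point $\theta_J\tau$ lies within $4hR$ of $\theta\tau$, so $f(\theta_J\tau)\le|H(\theta_J\tau)|^2$. A unit interval contains $\theta_J\tau$ for only $O(1)$ intervals $J$, and on a unit interval $\sup|H|^2\lesssim\int(|H|^2+|H'|^2)$. Moreover $\widehat H$ is supported in $[-2,2]$ because $hR\ge1$, so $\|H'\|_2\lesssim\|H\|_2$. It follows that
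$$\sum_{J\subset I}f(\theta_J\tau)\lesssim\|H\|_2^2=\int f(\theta\tau+\zeta)\,\varphi\Big(\frac\zeta{hR}\Big)d\zeta.$$
Multiply by $f(\tau)$, integrate in $\tau$, and use $f=\widehat\eta$:
\begin{align*}
\sum_{J\subset I}G_J&\lesssim\iint f(\tau)f(\theta\tau+\zeta)\,\varphi\Big(\frac\tau R\Big)\varphi\Big(\frac\zeta{hR}\Big)d\tau\,d\zeta\\
&=hR^2\iint\widehat\varphi\big(R(u-\theta v)\big)\,\widehat\varphi(hRv)\,d\eta(u)\,d\eta(v)\lesssim hR^2\,\En_{\delta,\delta/h}(\theta).
\end{align*}
This is \eqref{Gsum}.

Now define
$$M(\theta)=1+\sum_{h\in[\delta,1]\ \text{dyadic}}\big(M_{2rh,2r}(\theta)+M_{\delta,\delta/h}(\theta)\big),$$
and let $M_J$ be the value of $M$ at the left endpoint of $J$. We construct a measure $\omega$ by placing a mass $\omega_J$ at each of these endpoints.

\smallskip
\emph{Case $s\le\frac12$.} Here $\gamma=\sigma=2s$. Put $\omega_J=r^{-2s}D_J/M_J$. By \eqref{Gsum} with $I=J$ we have $G_J\lesssim R^{1-2s}M_J$. For $I$ as above, \eqref{Dsum} shows that every $J\subset I$ satisfies
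$$M_J\gtrsim r^{-2s}|I|^{-\sigma}\sum_{J'\subset I}D_{J'}.$$
Hence $\omega(I)\lesssim|I|^\sigma$.

\smallskip
\emph{Case $s>\frac12$.} Here $\gamma=1$ and $\sigma=2-2s=1+\gamma-2s$. Put $\omega_J=R^{2s-2}G_J/M_J$. By \eqref{Dsum} with $I=J$ we have $D_J\lesssim r^{2s}R^{-1}M_J$. By \eqref{Gsum}, every $J\subset I$ satisfies
$$M_J\gtrsim R^{2s-2}|I|^{-\sigma}\sum_{J'\subset I}G_{J'}.$$
Again $\omega(I)\lesssim|I|^\sigma$.

\smallskip
In both cases $G_JD_J\lesssim r^{2s}R^{1-2s}M_J^2\,\omega_J$. Also, the bound $\omega(I)\lesssim|I|^\sigma$ extends from dyadic intervals to all intervals of length at least $\delta$. Lemma \ref{local} therefore applies to each of the $O(\log2R)$ terms $M_{a,b}$ in $M$, and
$$\sum_JG_JD_J\lesssim r^{2s}R^{1-2s}\|M\|_{L^2(\omega)}^2\lesssim r^{2s}R^{1-2s+\eps}.$$
This proves \eqref{goal} and the bound for $\Psi$. The bound for $\Phi$ follows from \eqref{PhiPsi}. \qed

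\subsection{Conclusion of the proof}
If $s_j>0$, let $\nu_j$ be a $\beta_j$-Frostman measure on $A_j$, with $0<\beta_j<s_j$ as close to $s_j$ as we wish. If $s_j=0$, let $\nu_j$ be a point mass and put $\beta_j=0$. The corresponding functions $\Phi_j$ satisfy $0\le\Phi_j\le1$ and
$$\int_T^{2T}\Phi_j(t)^4dt\lesssim T^{1-2\beta_j+\eps},$$
by Proposition \ref{key} if $\beta_j>0$ and trivially otherwise.

Let $\mu=\nu_1\times\dots\times\nu_d$, and let $\lambda_y$ be the image of $\mu$ under $x\mapsto|x-y|^2$. This probability measure is supported on the squares of the elements of $\Delta_y(E)$, and
$$\int|\widehat{\lambda_y}(t)|^2d\mu(y)=\prod_{j=1}^d\Phi_j(t).$$
Keeping four factors and using H\"older's inequality, we get
$$\int\!\!\int_T^{2T}|\widehat{\lambda_y}(t)|^2dt\,d\mu(y)\lesssim T^{1-\frac12(\beta_1+\dots+\beta_4)+\eps}.$$
Thus, if $0<\alpha<\frac12(\beta_1+\dots+\beta_4)$, then $\int|\widehat{\lambda_y}(t)|^2|t|^{\alpha-1}dt<\infty$ for $\mu$-almost every $y$. Under the hypothesis of (i) we may take $\alpha=1$, so $\lambda_y$ has an $L^2$ density. For $\alpha<1$ the integral is a multiple of the $\alpha$-energy of $\lambda_y$, so $\dH\Delta_y(E)\ge\alpha$. This proves (i) and (iii).

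For (ii), apply Cauchy--Schwarz in $y$ and keep eight factors:
$$\int\!\!\int_T^{2T}|\widehat{\lambda_y}(t)|\,dt\,d\mu(y)\le\int_T^{2T}\prod_{j=1}^8\Phi_j(t)^{\frac12}dt\lesssim T^{1-\frac14(\beta_1+\dots+\beta_8)+\eps}.$$
We may arrange that the exponent is negative. Then $\widehat{\lambda_y}\in L^1$ for $\mu$-almost every $y$. For such $y$ the measure $\lambda_y$ has a continuous density, so its support contains an interval.

Finally, the $s_j$ are in decreasing order. So if their average exceeds $\frac12$, then so do the averages of the first four and of the first eight. \qed

\section{Proof of Theorem \ref{main3}}\label{sec4}

Write $E=A_1\times F$ with $F=A_2\times\dots\times A_d$. By Theorem \ref{main1}, it suffices to show that $\dH\Delta(F)>1-s_1$. Under \eqref{condB} this follows from Theorem \ref{main2}(iii) applied to $F$. Under \eqref{condA} we use the following result.

\begin{theorem}[Ren and Wang, \cite{RW}]\label{RWthm}
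Let $K\subset\R^2$ be compact and let $0\le u\le\min\{\dH K,1\}$. The set of directions in which the orthogonal projection of $K$ has Hausdorff dimension less than $u$ has Hausdorff dimension at most $\max\{2u-\dH K,0\}$.
\end{theorem}

Let $A,C\subset\R$ be nonempty compact sets of dimensions $s$ and $c$. We claim that
\begin{equation}\label{step}
\dH\big((A-A)^2+C\big)\ge\min\left\{1,\ s+\tfrac c2\right\}.
\end{equation}
The set on the left contains $C$, so we may assume that $s>0$. The set $K=\{(a,a^2+z):a\in A,\ z\in C\}$ is a bi-Lipschitz image of $A\times C$, so $\dH K\ge s+c$. For $y\in A$,
$$(A-y)^2+C=y^2+\{x_2-2yx_1:x\in K\},$$
which is an affine copy of the projection of $K$ in the direction $(-2y,1)$. These directions form a set of dimension $s$. If $0\le u<\min\{1,s+\frac c2\}$, then $u\le\dH K$ and $\max\{2u-\dH K,0\}<s$. By Theorem \ref{RWthm}, $\dH((A-y)^2+C)\ge u$ for some $y\in A$. This proves \eqref{step}.

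Let $C_j=\sum_{i=j}^d(A_i-A_i)^2$. Then $\dH C_d\ge s_d$ and $C_j\supset C_{j+1}$. Applying \eqref{step} for $j=d-1,\dots,2$ gives
$$\dH\Delta(F)=\dH C_2\ge\min\Big\{1,\ s_2+\frac{s_3}2+\dots+\frac{s_d}{2^{d-2}}\Big\},$$
and the right side exceeds $1-s_1$ by \eqref{condA}.

It remains to give the examples, which are variants of Falconer's lattice construction (\cite{Fal}). Fix positive integers $n_1<n_2<\cdots$ with $n_{i+1}/n_i\to\infty$. For $0\le s\le1$ let
$$A(s)=\Big\{\sum_{k\ge1}\varepsilon_k2^{-k}:\ \varepsilon_k\in\{0,1\},\ \text{and}\ \varepsilon_k=0\ \text{if}\ sn_i<k\le n_i\ \text{for some}\ i\Big\}.$$
This set is compact. Its Hausdorff dimension is the lower density of the unrestricted digits, which is $s$. With $\delta=2^{-n_i}$, it lies within $\delta$ of $2^{-\lfloor sn_i\rfloor}\Z$.

Take $E=A(s_1)\times\dots\times A(s_d)$ and $x,y\in E$. The sum $\sum_{j\ge2}(x_j-y_j)^2$ is bounded and lies within $O(\delta)$ of $4^{-\lfloor s_2n_i\rfloor}\Z$, so its values are covered by $O(\delta^{-2s_2})$ intervals of length $\delta$. The values of $(x_1-y_1)^2$ are covered by $O(\delta^{-s_1})$ such intervals. Also, $|x-y|^2$ itself lies within $O(\delta)$ of $4^{-\lfloor s_1n_i\rfloor}\Z$. Hence the squared distances are covered by
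$$O\big(\delta^{-\min\{s_1+2s_2,\ 2s_1\}}\big)$$
intervals of length $\delta$. Letting $i\to\infty$, we see that $\Delta(E)$ has measure zero if $s_1+2s_2<1$ or $s_1<\frac12$. This completes the proof. \qed

\medskip
When all the $s_j$ equal $s$, the same covering gives $\dH\Delta(E)\le2s$. This is the sharpness of Theorem \ref{main2} mentioned in the introduction.

\begin{thebibliography}{99}

\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867.

\bibitem{DO} C. Demeter and W. O'Regan, \emph{Incidence estimates for quasi-product sets and applications}, arXiv:2511.15899.

\bibitem{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, Ars Inven. Anal. (2025), Paper No. 1.

\bibitem{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, \emph{New improvement to Falconer distance set problem in higher dimensions}, arXiv:2309.04103.

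\bibitem{Erd} M. B. Erdo\u gan, \emph{A bilinear Fourier extension theorem and applications to the distance set problem}, Int. Math. Res. Not. (2005), 1411--1425.

\bibitem{Fal} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.

\bibitem{IL} A. Iosevich and B. Liu, \emph{Falconer distance problem, additive energy and Cartesian products}, arXiv:1506.07595.

\bibitem{KPS} D. Koh, T. Pham and C.-Y. Shen, \emph{On the Mattila--Sj\"olin distance theorem for product sets}, arXiv:2103.11418.

\bibitem{LLS} J. Li, C.-W. Liang and C.-Y. Shen, \emph{On pinned Falconer distance problem for Cartesian product sets: the parabolic method}, arXiv:2503.14108.

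\bibitem{Mat} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{MS} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. \textbf{204} (1999), 157--162.

\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint (2026), github.com/openai/math.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.

\bibitem{Pham} M.-Q. Pham, \emph{On Falconer type functions and the distance set problem}, arXiv:2510.15118.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{RR} O. Roche-Newton and M. Rudnev, \emph{On the Minkowski distances and products of sum sets}, Israel J. Math. \textbf{209} (2015), 507--526.

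\bibitem{WW} H. Wang and S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.

\bibitem{Wolff} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Int. Math. Res. Not. (1999), 547--567.

\end{thebibliography}

\end{document}
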